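# A short proof of the phase transition in a model for the spread of an infection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place independent Poisson numbers of healthy particles ($A$-particles) on the sites of $\mathbb Z^d$, and add one infected particle ($B$-particle) at the origin. All particles move as independent continuous time simple random walks. The infection is passed on when a jump brings an $A$-particle and a $B$-particle together, and each $B$-particle becomes healthy again at rate $\lambda$. Kesten and Sidoravicius proved that, in every dimension and at every density, a critical rate $\lambda_c\in(0,\infty)$ separates survival from extinction. We give a short, self-contained proof. Both halves come from one counting statement, which says that a Peierls estimate has to be checked only on very thin sets of space-time blocks. On such sets the estimate is an elementary computation with a Poisson process.

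## 1. Introduction

The model of the abstract was studied without recuperation in [KSa], and with recuperation in [KSb]. The latter paper establishes a phase transition in the recuperation rate, which had been conjectured by R. Meester. Its proof takes up most of 88 pages and draws on multi-scale estimates from earlier articles. Here we prove the same theorem using only the local central limit theorem and basic facts about Poisson processes and random walks.

We begin with a precise description of the model. Fix $d\ge1$, a density $\mu>0$ and a jump rate $D>0$. The sites of $\mathbb Z^d$ receive independent Poisson numbers of particles with mean $\mu$, and one further particle is added at the origin $\mathbf 0$. The added particle starts with type $B$. So may some of the other particles at $\mathbf 0$, chosen by any rule which depends only on the initial positions. All remaining particles start with type $A$.

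Each particle $\rho$ follows a right continuous simple random walk $t\mapsto\rho(t)$ with jump rate $D$. It also carries a rate $\lambda$ Poisson process of *marks*, which are its potential recuperation times. All these walks and Poisson processes are independent. Two particles have a *contact* at time $s$ if at that time one of them jumps onto the site of the other. An $A$-particle becomes a $B$-particle when it has a contact with a $B$-particle, and a $B$-particle becomes an $A$-particle at its next mark. As in [KSb], sharing a site does not by itself transmit the infection.

Formally, $\rho$ has type $B$ at time $t$ if and only if there is a *genealogical path* to $(\rho,t)$. This consists of particles $\rho_0,\dots,\rho_n=\rho$, not necessarily distinct, and times $0=s_0<s_1<\dots<s_n\le s_{n+1}=t$ such that

- $\rho_0$ starts with type $B$;
- $\rho_{i-1}$ and $\rho_i$ have a contact at time $s_i$, for $1\le i\le n$;
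- $\rho_i$ has no mark in $(s_i,s_{i+1}]$, for $0\le i\le n$.

This is the description used in Section 2 of [KSb]. Remark 4 below confirms that it is the only evolution which obeys the rules of the preceding paragraph.

Genealogical paths can be truncated, so if there is a $B$-particle at time $t$, there is one at every earlier time. The infection *survives* if
$$
P\{\text{there is a $B$-particle at every time}\}>0. \tag{1.1}
$$
Otherwise it *dies out*: almost surely, no $B$-particles are left after some finite time.

**Theorem 1** (Kesten and Sidoravicius). *For all $d\ge1$, $\mu>0$ and $D>0$ there is a number $\lambda_c\in(0,\infty)$ such that survival holds for every $\lambda<\lambda_c$ and extinction holds for every $\lambda>\lambda_c$.*

**Remark 1.** The value of $\lambda_c$ does not depend on which particles at $\mathbf 0$ start with type $B$. Given their number, the particles at $\mathbf 0$ are exchangeable, and each genealogical path starts from just one of them. So (1.1) holds for one choice if and only if it holds for all choices.

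**Remark 2.** There are several later approaches. Gracar and Stauffer [GSb] obtain survival for small $\lambda$ from their multi-scale Lipschitz surface theorem [GSa]. Baldasso and Stauffer [BS] use the same theorem to prove local survival.

The closest treatment of both phases is by Baldasso, Hilário and Ornelas [BHO]. They consider a zero-range environment with instantaneous transmission, and they point out that their method also applies to the rule of [KSb]. They prove a horizontal decoupling inequality and a vertical one with sprinkling, and feed these into one renormalization for extinction and another for survival. Gracar [Gr] treats a Brownian analogue.

The proof below needs no mixing or decoupling inequality, no sprinkling, and no bound on the speed or the number of jumps of a genealogical path. A sequence of scales appears only in one counting argument, which does not involve the particles. On the other hand, we use the independence of the walks throughout, and we do not recover the additional results of [BS] or [BHO].

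**Remark 3.** The main idea is adapted from Ráth's short proof of the phase transition for random interlacements [R]. He replaces decoupling by a union bound over spread-out embeddings of a tree, followed by a direct Poisson computation for each embedding. Sorting rare defects into levels, and certifying a high level by a tree of defects, goes back to Gács [Ga] and to Durand, Romashchenko and Shen [DRS]. Bad blocks along a path are counted scale by scale in [KSa] and [KSb]. Lemma 7 is a version of a collision estimate used in [GSb] and [BS], and the contour in Section 4 is the usual one for oriented percolation [Du]. What we add is the formulation of Proposition 4, which serves for both phases, and its verification in space-time in Lemmas 6 and 9.

The difficulty in Theorem 1 is that the particle system relaxes slowly. For $d=1$, a given site stays empty up to time $t$ with probability $\exp(-O(\sqrt t))$. A bound $\varepsilon^{|F|}$ for the probability that all blocks in a set $F$ are bad therefore cannot hold for every $F$. It does hold when $F$ is so thin that a walk makes only a bounded expected number of visits to it, and this turns out to be enough.

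Section 2 contains the monotonicity in $\lambda$ and a few standard estimates. Section 3 shows that thin sets suffice. We prove $\lambda_c>0$ in Section 4 and $\lambda_c<\infty$ in Section 5.

We write $\|\cdot\|$ for the $\ell^\infty$ norm, $|F|$ for the cardinality of $F$, $e_1$ for the first coordinate vector, and $\mathbb Z_+=\{0,1,\dots\}$. The constants $C_0,C_1$ depend only on $d$ and $D$. The *history up to time $t$* consists of the walks and the marks during $[0,t]$. It determines the types at time $t$.

## 2. Monotonicity and standard estimates

**Lemma 2.** *The probability in (1.1) is nonincreasing in $\lambda$.*

*Proof.* Marks of a smaller rate can be obtained by deleting some of the marks of a larger rate. Deleting marks destroys no genealogical path. ∎

Let $\lambda_c$ be the supremum of the rates at which the infection survives. By Lemma 2, Theorem 1 follows once we show survival for some $\lambda>0$ and extinction for some $\lambda<\infty$.

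Identify a particle with the pair formed by its walk and its marks, and let $P_x$ be the law of a particle started at $x$. The particles other than the added one form a Poisson process $\Pi$ with intensity $\nu=\mu\sum_xP_x$. By the symmetry of the walk,
$$
\nu\{\rho(t)=x\}=\mu\qquad\text{for all }x\text{ and }t. \tag{2.1}
$$
For measurable sets $H_1,\dots,H_r$, the Mecke formula [LP, Chapter 4] gives
$$
E\big|\{(\rho_1,\dots,\rho_r):\ \rho_j\in\Pi\cap H_j\text{ for all }j,\text{ and the }\rho_j\text{ are distinct}\}\big|=\prod_{j=1}^r\nu(H_j). \tag{2.2}
$$

Let $S_t$ be the walk started at $\mathbf 0$, and $S_t(1)$ its first coordinate. We use two consequences of the local central limit theorem [LL, Chapter 2]. First,
$$
P\{S_t=y\}\le P\{S_t(1)=y(1)\}\le C_0t^{-1/2}\qquad\text{for all }t>0\text{ and }y\in\mathbb Z^d. \tag{2.3}
$$
Second, for each $R$ there is a $c_R>0$ such that for all integers $L\ge1$,
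$$
P\{S_t=y\}\ge c_RL^{-d}\qquad\text{if }L^2/4\le t\le L^2\text{ and }\|y\|\le RL. \tag{2.4}
$$

**Lemma 3.** *For all $r\ge1$, $s\ge0$ and $y\in\mathbb Z^d$,*
$$
P\{\|S_{r^2s}-ry\|\le r\}\le C_1(1+s+\|y\|)^{-1/2}.
$$

*Proof.* We may assume $s+\|y\|\ge4$. If $s\ge\|y\|$, then by (2.3) the probability is at most $(2r+1)C_0(r^2s)^{-1/2}\le3C_0s^{-1/2}$. If $s<\|y\|$, then the event forces $\|S_{r^2s}\|\ge r\|y\|/2$. By Chebyshev's inequality this has probability at most $4Ds/\|y\|^2\le4D/\|y\|$. The lemma follows because $\max(s,\|y\|)\ge(1+s+\|y\|)/3$. ∎

## 3. The number of bad points in a path

Fix an integer $N\ge2$. A *path of length $m$* is a sequence $z_1,\dots,z_m$ in $\mathbb Z^N$ with $\|z_{i+1}-z_i\|\le1$ for all $i$. Repetitions are allowed. A finite set $F\subset\mathbb Z^N$ is *$\kappa$-thin* if
$$
\sum_{a\in F\setminus\{b\}}\|a-b\|^{-1/2}\le\kappa\qquad\text{for every }b\in F. \tag{3.1}
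$$

**Proposition 4.** *There are constants $\kappa<\infty$ and $\varepsilon>0$, depending only on $N$, with the following property. Let $\mathcal X$ be a random subset of $\mathbb Z^N$ such that*
$$
P\{F\subset\mathcal X\}\le\varepsilon^{|F|}\qquad\text{for every $\kappa$-thin set }F. \tag{3.2}
$$
*Then there is an almost surely finite random variable $Z$, with $P\{Z=0\}\ge9/10$, such that for all $m$, every path of length $m$ from the origin contains at most $m/10+Z$ distinct points of $\mathcal X$.*

*Proof.* Put
$$
q=N+2,\qquad \ell=1+10\cdot2^{N+1}q,\qquad \Delta_0=1,\qquad \Delta_{n+1}=\ell\Delta_n^{N+1}.
$$
Then $\log_\ell\Delta_n=\big((N+1)^n-1\big)/N\ge n$, and hence
$$
\sum_{n\ge0}\frac{\Delta_n^N}{\Delta_{n+1}}\le\frac1{\ell-1}. \tag{3.3}
$$
Since $\Delta_n$ grows doubly exponentially and $q>N+1$, the constants
$$
\kappa=3^N\sum_{n\ge0}q^{n+1}\Delta_n^{-1/2},\qquad \Lambda=\exp\Big(N\sum_{n\ge0}q^{-n}\log\Delta_{n+1}\Big)
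$$
are finite.

An *$n$-box* is a set $\Delta_nv+\{0,\dots,\Delta_n-1\}^N$ with $v\in\mathbb Z^N$. Each $(n+1)$-box is a disjoint union of $n$-boxes. Call a $0$-box *bad* if its single point lies in $\mathcal X$. Call an $(n+1)$-box *bad* if it contains at least $q$ bad $n$-boxes.

*Step (i). Large bad boxes are rare.* The only *skeleton* of a $0$-box is the box itself. A skeleton of an $(n+1)$-box is formed by choosing $q$ distinct $n$-boxes in it and taking the union of one skeleton of each. By induction, every bad box has a skeleton contained in $\mathcal X$.

A skeleton $F$ of an $n$-box has $q^n$ points, and for each $j$ at most $q^j$ of them lie in any one $j$-box. Given $b\in F$, there are thus at most $3^Nq^{j+1}$ points $a\in F$ with $\Delta_j\le\|a-b\|<\Delta_{j+1}$. Summing over $j$ shows that $F$ is $\kappa$-thin.

Let $M_n$ be the number of skeletons of a given $n$-box. Then $M_0=1$ and $M_{n+1}\le(\Delta_{n+1}^NM_n)^q$, that is,
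$$
q^{-n-1}\log M_{n+1}\le q^{-n}\log M_n+Nq^{-n}\log\Delta_{n+1}.
$$
Therefore $M_n\le\Lambda^{q^n}$. The definition of $\Lambda$ also gives $\Delta_{n+1}^N\le\Lambda^{q^n}$.

Let $E_n$ be the event that the cube $[-\Delta_{n+1},\Delta_{n+1})^N$ contains a bad $n$-box. By (3.2),
$$
P(E_n)\le(2\Delta_{n+1})^NM_n\,\varepsilon^{q^n}\le2^N(\Lambda^2\varepsilon)^{q^n}.
$$
Choose $\varepsilon$ so small that these bounds sum to at most $1/10$, and set
$$
Z=\sum_{n\ge0}2^Nq\Delta_n^N\,\mathbf 1_{E_n}.
$$
Then $P\{Z=0\}\ge9/10$. By the Borel–Cantelli lemma only finitely many $E_n$ occur, so $Z<\infty$ almost surely.

*Step (ii). Counting along a path.* Assume that only finitely many $E_n$ occur. Then for each $z\in\mathcal X$, all sufficiently large boxes containing $z$ fail to be bad. Define the *rank* of $z$ as the least $n$ for which the $(n+1)$-box containing $z$ is not bad. A point of rank $n$ lies in a bad $n$-box inside an $(n+1)$-box which is not bad. So each $(n+1)$-box contains at most $q\Delta_n^N$ points of rank $n$.

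Take a path of length $m$ from the origin, and count its points of rank $n$.

If $m\le\Delta_{n+1}$, the path stays in $[-\Delta_{n+1},\Delta_{n+1})^N$, which is a union of $2^N$ of the $(n+1)$-boxes. The count is then at most $2^Nq\Delta_n^N\mathbf 1_{E_n}$.

If $m>\Delta_{n+1}$, cut the path into at most $2m/\Delta_{n+1}$ pieces of length at most $\Delta_{n+1}$. Each piece meets at most $2^N$ of the $(n+1)$-boxes. The count is then at most $2^{N+1}qm\Delta_n^N/\Delta_{n+1}$.

Sum over $n$ and use (3.3). The total is at most $Z+2^{N+1}qm/(\ell-1)=Z+m/10$. ∎

## 4. Survival for small $\lambda$

**Proposition 5.** *The infection survives for all sufficiently small $\lambda>0$.*

In this section $\kappa$ and $\varepsilon$ are the constants of Proposition 4 for $N=2$. Let $L$ be a large integer and $Q=\{0,\dots,L-1\}^d$. To each $z=(i,j)\in\mathbb Z_+^2$ we attach the cube $Q+iLe_1$ and the time $t(z)=(i+j)L^2$. We call $z$ a *block*, and say that a particle is *in* $z$ if it lies in this cube at this time. Distinct blocks with the same time have disjoint cubes. The *children* of $z$ are $z+(1,0)$ and $z+(0,1)$.

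A block may fail to infect its children because it has too few particles, or because its particles are unlucky. The next two lemmas treat these two causes.

**Lemma 6.** *Let $\alpha=\mu/(2+2C_1\kappa)$. For every $L$ and every $\kappa$-thin set $F\subset\mathbb Z_+^2$,*
$$
P\{\text{each block of $F$ has fewer than $\alpha L^d$ particles}\}\le(2/e)^{\alpha L^d|F|}.
$$

*Proof.* Let $a=(i,j)$ and $b=(i',j')$ be distinct blocks with $t(b)-t(a)=sL^2\ge0$. A particle in $a$ can be in $b$ only if its displacement between these two times is within distance $L$ of $(i'-i)Le_1$. We have $\|a-b\|\le s+|i'-i|$, so by Lemma 3 this has conditional probability at most $C_1\|a-b\|^{-1/2}$.

Let $V(\rho)$ be the number of blocks of $F$ that $\rho$ is in. Apply the Markov property at the earliest of these blocks. By (2.1) and (3.1),
$$
\mu L^d|F|=\int V\,d\nu\le(1+C_1\kappa)\,\nu\{V\ge1\}.
$$
So the number $X$ of particles of $\Pi$ with $V\ge1$ is a Poisson variable with mean at least $2u$, where $u=\alpha L^d|F|$. The event in the lemma implies $X\le u$, and
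$$
P\{X\le u\}\le2^uE\,2^{-X}\le(2/e)^u. \qquad ∎
$$

**Lemma 7.** *The following holds for all large $L$ and all $\lambda\le L^{-3}$. Start a finite collection of at least $\alpha L^d$ independent particles at arbitrary sites of $Q$, and let $\rho$ be one of them. Then with probability at least $1-\varepsilon$, for each of the two cubes $Q'\in\{Q,\,Q+Le_1\}$ there is a particle $\rho'$ in the collection such that*
$$
\begin{gathered}
\rho\text{ and }\rho'\text{ have a contact in }(0,L^2],\qquad \rho'(L^2)\in Q',\\
\text{and neither of them has a mark in }(0,L^2].
\end{gathered}\tag{4.1}
$$

*Proof.* Let $G$ be the event that $\rho$ has no mark in $(0,L^2]$, jumps at least once before time $L^2/4$, and stays in $[-RL,RL]^d$ up to time $L^2$. By Doob's maximal inequality,
$$
P(G^c)\le\lambda L^2+e^{-DL^2/4}+D/(R-1)^2.
$$
Fix $R$ so that this is at most $\varepsilon/2$ for all large $L$. Write $c=c_{R+2}$ for the constant in (2.4).

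Condition on a walk and marks of $\rho$ for which $G$ occurs. For another particle $\rho'$, let $\sigma=\inf\{t\ge L^2/4:\rho'(t)=\rho(t)\}$. We bound the expected time that the two particles spend together from below by (2.4). We bound it from above by the strong Markov property at $\sigma$ and (2.3). This gives
$$
\frac c4L^{2-d}\le\int_{L^2/4}^{L^2/2}P\{\rho'(t)=\rho(t)\}\,dt\le P\{\sigma\le L^2/2\}\int_0^{L^2}C_0s^{-1/2}\,ds.
$$
Hence $P\{\sigma\le L^2/2\}\ge cL^{1-d}/(8C_0)$.

Suppose $\sigma\le L^2/2$. Since $\rho$ jumps before time $L^2/4$, and almost surely $\rho'$ does not jump at the same moment, the two particles are apart at some time before $\sigma$. They therefore have a contact in $(0,\sigma]$. By (2.4) and the strong Markov property, $\rho'(L^2)\in Q'$ with conditional probability at least $c$. Independently of its walk, $\rho'$ has no mark in $(0,L^2]$ with probability at least $e^{-1}$.

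Thus each $\rho'\ne\rho$ satisfies (4.1) with probability at least $c'L^{1-d}$, where $c'=c^2/(8eC_0)$. Given $\rho$, these events are independent for different $\rho'$. The conclusion of the lemma therefore fails with probability at most
$$
\varepsilon/2+2\exp\big(-c'L^{1-d}(\alpha L^d-1)\big),
$$
which is at most $\varepsilon$ for large $L$. ∎

*Proof of Proposition 5.* Fix $L$ so large that Lemma 7 applies and $(2/e)^{\alpha L^d}\le\varepsilon$. Let $\lambda\le L^{-3}$. Let $W$ be the set of blocks which contain a $B$-particle, and note that $(0,0)\in W$. It suffices to show that $W$ is infinite with positive probability.

*Step (i). Two sets of bad blocks.* Let $\mathcal X_1$ be the set of blocks with fewer than $\alpha L^d$ particles. It satisfies (3.2) by Lemma 6.

For $z\in W\setminus\mathcal X_1$, let $\rho$ be the first $B$-particle in $z$, in an ordering of the particles fixed at time $0$. Put $z$ in $\mathcal X_2$ if the conclusion of Lemma 7, translated to the cube and time of $z$, fails for $\rho$ and the particles in $z$. If that conclusion holds, we can extend a genealogical path of $\rho$ through the contacts in (4.1). Hence
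$$
\text{if }z\in W\setminus(\mathcal X_1\cup\mathcal X_2),\text{ then both children of $z$ lie in }W. \tag{4.2}
$$

Condition on the history up to time $kL^2$. The events $\{z\in\mathcal X_2\}$ with $t(z)=kL^2$ then depend on the future walks and marks of disjoint sets of particles. So they are conditionally independent, and each has conditional probability at most $\varepsilon$. They are determined by the history up to time $(k+1)L^2$. Conditioning successively on $k$ gives $P\{F\subset\mathcal X_2\}\le\varepsilon^{|F|}$ for every finite $F$.

Apply Proposition 4 to $\mathcal X_1$ and to $\mathcal X_2$. With probability at least $4/5$,
$$
\text{for all $m$, every path of length $m$ from $(0,0)$ has at most $m/5$ distinct points in }\mathcal X_1\cup\mathcal X_2. \tag{4.3}
$$

*Step (ii). A contour.* Suppose that $W$ is finite. Represent each $z\in\mathbb Z^2$ by the square $z+[0,1]^2$. Orient every unit edge between a square in $W$ and a square outside $W$ so that the square in $W$ is on its left. At each vertex the numbers of incoming and outgoing edges are equal. So there is a closed circuit, without repeated edges, which begins with the bottom side of the square $(0,0)$. Let $m$ be its length. The squares to the left of its successive edges form a path of length $m$ from $(0,0)$.

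Since the circuit is closed, exactly $m/2$ of its edges point up or to the left. Such an edge is the right side or the top side of a square $z\in W$, and it separates $z$ from a child outside $W$. By (4.2), $z\in\mathcal X_1\cup\mathcal X_2$. Each square accounts for at most two such edges, so the path has at least $m/4$ distinct points in $\mathcal X_1\cup\mathcal X_2$. This violates (4.3). Hence $W$ is infinite with probability at least $4/5$. ∎

## 5. Extinction for large $\lambda$

**Proposition 8.** *The infection dies out for all sufficiently large $\lambda$.*

Now let $\kappa$ and $\varepsilon$ be the constants of Proposition 4 for $N=d+1$. Fix $\delta\in(0,1]$ and then $\lambda$ so that
$$
(D+1)\big(\mu\delta+C_1\kappa\sqrt\delta\,\big)\le\varepsilon\qquad\text{and}\qquad e^{-\lambda\delta}\le\delta. \tag{5.1}
$$
Put $I_k=(k\delta,(k+1)\delta]$, and call the points $(x,k)\in\mathbb Z^d\times\mathbb Z_+$ *cells*. A particle *opens* the cell $(x,k)$ if either

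(a) it jumps to $x$ at some time in $I_k$, or

(b) it stays at $x$ throughout $[k\delta,(k+1)\delta]$ and has no mark in $I_k$.

We shall see that a genealogical path leaves behind a path of open cells. The next lemma shows that Proposition 4 applies to these cells.

**Lemma 9.** *The set $\mathcal X$ of cells opened by particles of $\Pi$ satisfies (3.2).*

*Proof.* We first treat a single particle. For a cell $a=(x,k)$, let $\sigma_a$ be the time of the particle's first jump to $x$ in $I_k$ in case (a). Let $\sigma_a=(k+1)\delta$ in case (b), and $\sigma_a=\infty$ if the particle does not open $a$. This is a stopping time. When it is finite, it lies in $I_k$ and the particle is then at $x$. In particular, the particle opens distinct cells at distinct times. By (2.1) and (5.1),
$$
\nu\{\sigma_a<\infty\}\le\mu D\delta+\mu e^{-\lambda\delta}\le g_0,\qquad\text{where }g_0=(D+1)\mu\delta. \tag{5.2}
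$$

Let $b=(y,l)$ be another cell. We claim that, given the particle's history up to $\sigma_a<\infty$, the probability of $\{\sigma_a<\sigma_b<\infty\}$ is at most
$$
g(a,b)=(D+1)C_1\sqrt\delta\,\|a-b\|^{-1/2}. \tag{5.3}
$$
We may assume $l\ge k$. For $t\ge\max(\sigma_a,l\delta)$ we have $t-\sigma_a\ge(l-k-1)\delta$, and so
$$
1+(t-\sigma_a)+\|y-x\|\ge\delta\|a-b\|.
$$
By Lemma 3 with $r=1$, the conditional probability that the particle is within distance $1$ of $y$ at such a time $t$ is at most $h=C_1(\delta\|a-b\|)^{-1/2}$.

The expected number of jumps to $y$ during $I_l$ and after $\sigma_a$ is therefore at most $D\delta h$. Case (b) can occur for the cell $b$ only if $l>k$, and it then has conditional probability at most $he^{-\lambda\delta}\le\delta h$. Adding the two bounds proves the claim.

From (5.2), (5.3) and the strong Markov property we obtain, for every list $a_1,\dots,a_r$ of distinct cells,
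$$
\nu\{\sigma_{a_1}<\dots<\sigma_{a_r}<\infty\}\le g_0\prod_{i=2}^rg(a_{i-1},a_i). \tag{5.4}
$$

Now let $F$ be a $\kappa$-thin set of cells, and suppose that $F\subset\mathcal X$. Assign to each cell of $F$ one particle which opens it. This splits $F$ into lists, each opened in order by a single particle, with distinct particles for distinct lists. By (2.2), the probability that a given splitting arises is at most the product of the bounds (5.4) over its lists.

A splitting is determined by saying, for each $b\in F$, either that $b$ heads its list or which cell $a\in F\setminus\{b\}$ immediately precedes it. In the product, $b$ contributes the factor $g_0$ in the first case and $g(a,b)$ in the second. Summing over all splittings gives
$$
P\{F\subset\mathcal X\}\le\prod_{b\in F}\Big(g_0+\sum_{a\in F\setminus\{b\}}g(a,b)\Big)\le\varepsilon^{|F|},
$$
by (3.1) and (5.1). ∎

*Proof of Proposition 8.* By Lemma 9 and Proposition 4, almost surely there is a $Z<\infty$ such that
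$$
\text{for all $m$, every path of length $m$ from $(\mathbf 0,0)$ has at most $m/10+Z$ distinct open cells.} \tag{5.5}
$$
So far only the particles of $\Pi$ have been allowed to open cells. Including the added particle merely changes the initial number of particles at $\mathbf 0$ from a Poisson variable to one plus a Poisson variable. The resulting law is absolutely continuous with respect to the law of $\Pi$. So (5.5) holds almost surely for the full system as well, with some finite $Z$.

Suppose there is a $B$-particle at time $n\delta$, with $n\ge1$, and take a genealogical path to it. Put $\gamma(s)=\rho_i(s)$ for $s\in[s_i,s_{i+1}]$. Two particles in contact occupy the same site, so $\gamma$ is well defined on $[0,n\delta]$. It starts at $\mathbf 0$, and each of its jumps is the jump of a particle. For each $k<n$ we write down some cells, as follows.

If $\gamma$ jumps during $I_k$, write down $(\gamma(s),k)$ for the successive jump times $s\in I_k$. These cells are open by (a).

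If $\gamma$ stays at a site $x$ throughout $[k\delta,(k+1)\delta]$, write down $(x,k)$. This cell is open too. Indeed, if some particle jumps to $x$ during $I_k$, then (a) applies. If none does, there is no contact at $x$ during $I_k$, so none of the times $s_i$ of the contacts lies in $I_k$. A single particle $\rho_i$ then stays at $x$ without a mark, and (b) applies.

In the order written, these cells form a path. It starts within distance $1$ of $(\mathbf 0,0)$, and its last coordinate runs from $0$ to $n-1$. Erasing loops leaves a path of $m\ge n$ distinct open cells. Put $(\mathbf 0,0)$ in front of it and apply (5.5) to get $m\le(m+1)/10+Z$. Thus $n\le(10Z+1)/9$, and there are no $B$-particles at any sufficiently large time. ∎

Lemma 2 and Propositions 5 and 8 together prove Theorem 1.

**Remark 4.** The bound (5.5) also shows that the rules of Section 1 determine the evolution uniquely, by the classical argument of Harris [H]. The cells opened by rule (a) do not depend on the marks, so (5.5) holds for these cells whatever the value of $\lambda$. Fix $k$, and consider the graph formed by the edges of $\mathbb Z^d$ which some particle crosses during $I_k$. Each such edge has an endpoint $x$ for which $(x,k)$ is opened by rule (a). Along an infinite self-avoiding path in this graph, at least every other cell would be open. After joining that path to $(\mathbf 0,0)$, we would contradict (5.5).

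So all components of the graph are finite. During $I_k$ each component holds finitely many particles, which do not leave it and which have finitely many jumps and marks. The types can therefore be updated one event at a time. By induction over these events, they agree with the types defined by genealogical paths.
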